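# The Dedekind completion of C(X,E) by Hausdorff continuous functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anguelov described the Dedekind completions of $C(X)$ and $C_b(X)$ by Hausdorff continuous interval functions. We extend this description to functions with values in an arbitrary Banach lattice $E$ and determine its range of validity. For a regular space $X$, it holds for all $E$ exactly when $X$ is paracompact. Its version with continuous majorants holds for all Tychonoff spaces exactly when norm convergence in $E$ implies unbounded order convergence. Its bounded version holds for all Tychonoff spaces exactly when $E$ has a strong unit. A modified description holds for every $X$ and every $E$.

## 1. Introduction

### Known results

For ordered sets $P\subseteq Q$, write $Q=P^\#$ if $Q$ is Dedekind complete and each of its elements is both a supremum and an infimum of nonempty subsets of $P$.

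Let $\mathbb H_{ft}(X)$ be the set of finite Hausdorff continuous functions on $X$. Let $\mathbb H_b(X)$ consist of the bounded ones, and $\mathbb H_{cm}(X)$ of those lying between two continuous functions. Extending Dilworth [6], Anguelov [1] proved the following.

1. $\mathbb H_{ft}(X)$ is Dedekind complete for every space $X$.
2. $C_b(X)^\#=\mathbb H_b(X)$ for completely regular $X$.
3. $C(X)^\#=\mathbb H_{cm}(X)$ for completely regular $X$.
4. $C(X)^\#=\mathbb H_{ft}(X)$ for metric $X$.

He asked for which spaces $\mathbb H_{cm}(X)=\mathbb H_{ft}(X)$.

The scalar theory is well understood. The spaces in Anguelov's question are the weak cb-spaces of Mack and Johnson [8]; see also Dăneţ [5]. The linear structure is treated in [2], and a functorial theory in [3].

For the lattice $C(X,E)$ of continuous maps into a Banach lattice, the only interval description I know is van der Walt's [12]. As I recall it (I could not consult the text), it treats compact $X$ and AM-spaces $E$ with order continuous norm. No proof below depends on that paper.

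Anguelov's construction does not carry over literally to general $E$. It takes suprema over neighbourhoods, whereas a continuous map $g:[0,1]\to\ell^1$ with $g(1/n)=e_n/n$ is not order bounded near $0$. We therefore use a different notion of semicontinuity and, when the norm is not order continuous, more intervals.

### Definitions

Throughout, $E$ is a real Banach lattice. Standard facts about Banach lattices are in [9]. For sets, $A\le B$ means $a\le b$ for all $a\in A$ and $b\in B$. Put ${\downarrow}a=\{b:b\le a\}$ and ${\uparrow}a=\{b:b\ge a\}$.

A *left end* is a nonempty norm closed set $L\subseteq E$ that is downward closed and closed under finite suprema. It is convex, since $ta+(1-t)b\le a\vee b$ for $0\le t\le1$. A *right end* is the negative of a left end. An *interval* is a pair $(L,U)$ of a left end and a right end with $L\le U$. Define
$$
\begin{aligned}
(L,U)\subseteq (L',U')&\iff L\supseteq L'\text{ and } U\supseteq U',\\
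(L,U)\le (L',U')&\iff L\subseteq L'\text{ and } U\supseteq U'.
\end{aligned}
$$
We write $[a,b]$ for $({\downarrow}a,{\uparrow}b)$ and identify $a$ with $[a,a]$.

Concretely, $(L,U)$ represents the order interval $[\sup L,\inf U]$ of $E^{**}$, and the two relations are inclusion and the endpointwise order. Indeed, a point of $E\setminus L$ is separated from $L$ by a functional, necessarily positive, so $L=\{a\in E:a\le\sup L\}$. If the norm of $E$ is order continuous, the directed set $L$ converges to its supremum in $E$. In that case our intervals are just the ordinary order intervals of $E$.

A set-valued map $\Phi$ on a space $X$ is *lower semicontinuous* (lsc) if $\operatorname{dist}(a,\Phi(y))\to0$ as $y\to x$ whenever $a\in\Phi(x)$. It suffices to check this for a dense set of $a\in\Phi(x)$. A *lower function* is an lsc map whose values are left ends. An *upper function* is the negative of a lower function. Relations between functions are understood pointwise.

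**Definition.** An interval function $f=(L_f,U_f)$ is *S-continuous* if $L_f$ is a lower function and $U_f$ is an upper function. It is *Hausdorff continuous* (H-continuous) if it is minimal under inclusion among S-continuous functions.

Since $\operatorname{dist}(a,{\downarrow}b)=\|(a-b)^+\|$, a function $[p,q]$ with $p,q:X\to E$ is S-continuous exactly when
$$
\|(p(x)-p(y))^+\|\to0\quad\text{and}\quad\|(q(y)-q(x))^+\|\to0\qquad(y\to x).\tag{1}
$$

We use three spaces:

- $\mathbb H(X,E)$ is the set of all H-continuous functions. It contains $C(X,E)$.
- $\mathbb H_{cm}(X,E)$ consists of those lying between two members of $C(X,E)$.
- $\mathbb H_b(X,E)$ consists of those $f$ for which a single ball meets all the sets $L_f(x)$ and $U_f(x)$. It contains the space $C_b(X,E)$ of norm bounded continuous maps.

For $E=\mathbb R$ these are Anguelov's three spaces, because his graph completion $F(g)$ is the smallest S-continuous function containing $g$.

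### New results

**Theorem 1.** For every space $X$ and every Banach lattice $E$, the set $\mathbb H(X,E)$ is a Dedekind complete vector lattice containing $C(X,E)$ as a vector sublattice. The sets $\mathbb H_{cm}(X,E)$ and $\mathbb H_b(X,E)$ are also Dedekind complete.

**Theorem 2.** For a regular Hausdorff space $X$, the following are equivalent.

- (a) $X$ is paracompact.
- (b) $C(X,E)^\#=\mathbb H(X,E)$ for every Banach lattice $E$.
- (c) $C_b(X,E)^\#=\mathbb H_b(X,E)$ for every Banach lattice $E$.
- (d) $\mathbb H_{cm}(X,E)=\mathbb H(X,E)$ for every Banach lattice $E$.

A net $(v_\alpha)$ is *uo-null* if for each $e\ge0$ there is a downward directed set with infimum $0$, each member of which dominates a tail of $(|v_\alpha|\wedge e)$. Say that $E$ has *property* (N) if every norm null net in $E$ is uo-null.

**Theorem 3.** Let $E$ be a Banach lattice.

- (a) $C(X,E)^\#=\mathbb H_{cm}(X,E)$ for every Tychonoff space $X$ if and only if $E$ has (N).
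- (b) $C_b(X,E)^\#=\mathbb H_b(X,E)$ for every Tychonoff space $X$ if and only if the unit ball of $E$ is order bounded, that is, $E$ has a strong unit.

Every atomic Banach lattice has (N), and an order continuous one has (N) only if it is atomic. Thus, for $1\le p<\infty$, Anguelov's statement 3 holds for $\ell^p$ and fails for $L^p[0,1]$.

To cover all spaces we strengthen semicontinuity. Call a lower function *admissible* if it is generated by a nonempty family of lower functions, each of which is lsc for some continuous pseudometric on $X$. Here "generated" means taking the smallest containing left end at each point. Let $\mathbb H^*(X,E)$ be the set of minimal members among the interval functions $(L,U)$ with $L$ and $-U$ admissible.

**Theorem 4.** $C(X,E)^\#=\mathbb H^*(X,E)$ for every topological space $X$ and every Banach lattice $E$.

A scalar H-continuous function on a Baire space is point-valued on a dense set. The last theorem determines when this survives.

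**Theorem 5.** If $E$ is atomic with order continuous norm and $X$ is a Baire space, then every $f\in\mathbb H(X,E)$ is point-valued on a dense $G_\delta$ set. For every other Banach lattice $E$, some H-continuous function on the Cantor set is nowhere point-valued.

The case $E=\mathbb R$ of Theorems 1–3 gives statements 1–4. (The positive parts of Theorem 3 do not use the Hausdorff axiom.) Theorem 2 removes all restrictions on $E$ for compact and for metric $X$, and it answers the form of Anguelov's question in which $E$ ranges over all Banach lattices.

The use of selection theorems for semicontinuous vector-valued maps comes from the literature on insertion [4, 7, 13]. Michael [10] and Ohta [11] characterize paracompactness by selection and insertion properties of *all* semicontinuous maps of a given type. The converse in Theorem 2 uses only the existence of majorants for *minimal* maps, which in the scalar case gives merely the weak cb property.

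## 2. Proof of Theorem 1

Write $\mathbb H=\mathbb H(X,E)$.

**Lower functions.** For a nonempty family of lower functions $L_i$, let $(\bigvee_i L_i)(x)$ be the closure of
$$\{a: a\le a_1\vee\dots\vee a_n\text{ for some }a_k\in L_{i_k}(x)\}.$$
By continuity of the lattice operations, this is the smallest left end containing every $L_i(x)$. The resulting map is lsc: if $a_k'\in L_{i_k}(y)$ is close to $a_k$, then $a\wedge(a_1'\vee\dots\vee a_n')$ is close to $a$. If $L_i\le U$ for all $i$, then $\bigvee_i L_i\le U$.

Closed sums $\overline{L+L'}$ and positive multiples of lower functions are again lower functions. So is ${\downarrow}(a1_W)$ for $a\ge0$ and $W$ open. Dual statements hold for upper functions.

**Order.** Suppose $(L,U)$ is S-continuous. By the above, there is a largest upper function $L^u$, under inclusion, with $L\le L^u$. Likewise there is a largest lower function $U^l$ with $U^l\le U$. These operations reverse inclusion and satisfy $L\subseteq L^{ul}$ and $U\subseteq U^{lu}$. Hence $L^{ulu}=L^u$.

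Minimality of $(L,U)$ means exactly that $U=L^u$ and $L=U^l$. Therefore
$$\langle L\rangle:=(L^{ul},L^u)$$
is H-continuous and contained in $(L,U)$. In particular, *every S-continuous function contains an H-continuous one*. Moreover, for $f,h\in\mathbb H$,
$$
f\le h\iff L_f\subseteq L_h\iff L_f\le U_h\iff U_h\subseteq U_f.\tag{2}
$$
It follows that $\langle L\rangle$ is the least $h\in\mathbb H$ with $L\subseteq L_h$.

A nonempty family $(f_i)$ that is bounded above thus has supremum $\langle\bigvee_i L_{f_i}\rangle$. Infima follow by the order reversing involution $f\mapsto -f=(-U_f,-L_f)$.

Any two $f,h\in\mathbb H$ have a supremum. Indeed, $U_f\cap U_h$ has values $\{b\vee b':b\in U_f(x),\,b'\in U_h(x)\}$, so it is an upper function, and it lies above both $L_f$ and $L_h$. For continuous functions, the formula for the supremum gives the pointwise one.

By (2), a member of $\mathbb H$ lying between two members of $\mathbb H_b$ belongs to $\mathbb H_b$. The same is clear for $\mathbb H_{cm}$. So both sets are Dedekind complete, and their nonempty suprema and infima agree with those in $\mathbb H$.

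**Addition.** Put $f\boxplus h=(\overline{L_f+L_h},\overline{U_f+U_h})$. On S-continuous functions this operation is associative, commutative and monotone under inclusion. As in the scalar case [2], we define $f+h$ to be the unique H-continuous function inside $f\boxplus h$. In view of Theorem 5, uniqueness has to be proved without using points of continuity.

Call an S-continuous $f$ *thin* if every lower function $M$ with $M+L_f\le U_f$ satisfies $M\le0$.

*H-continuous functions are thin.* If $M+L_f\le U_f$, then $\overline{M+L_f}\subseteq U_f^l=L_f$. Take $m\in M(x)$, $a\in L_f(x)$ and $b\in U_f(x)$. By induction $a+nm\in L_f(x)$, so $nm\le b-a$ for all $n$. Hence $m\le0$.

*If $f$ and $h$ are thin, so is $f\boxplus h$.* Suppose $M+L_f+L_h\le U_f+U_h$. The lower function $N=\overline{M+L_h-U_h}$ satisfies $N+L_f\le U_f$, so $N\le0$. This says $M+L_h\le U_h$, so $M\le0$.

*A thin $f$ contains only one H-continuous function.* If $h,k\subseteq f$ are H-continuous, then $L_h\le U_f$ and $L_f\le U_k$. Thus $\overline{L_h-U_k}+L_f\le U_f$, and thinness gives $L_h\le U_k$. So $h\le k$, and symmetrically $k\le h$.

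Hence $f+h=\langle\overline{L_f+L_h}\rangle$ is well defined. Both $(f+h)+k$ and $f+(h+k)$ lie in the thin function $f\boxplus h\boxplus k$, so they coincide. Also $f+0=f$, and $f+(-f)=0$ because $0\subseteq f\boxplus(-f)$. So $\mathbb H$ is an abelian group.

For $\lambda>0$ put $\lambda f=(\lambda L_f,\lambda U_f)$. This is an action of the positive reals by order preserving group automorphisms. Convexity of the ends gives $\lambda f+\mu f=(\lambda+\mu)f$. Setting $0f=0$ and $(-\lambda)f=-(\lambda f)$ therefore makes $\mathbb H$ a vector space. The formula for $f+h$ shows that it is increasing in $f$, so $\mathbb H$ is a vector lattice. On $C(X,E)$ the operations are pointwise. ∎

## 3. Proofs of Theorems 2 and 4

Michael's theorem [10, Theorem 3.2″] states that an lsc map $\Phi$ from a paracompact Hausdorff space to the nonempty closed convex subsets of a Banach space has a continuous selection. The selection may be required to take a given value $a\in\Phi(x_0)$ at $x_0$, since replacing $\Phi(x_0)$ by $\{a\}$ preserves lower semicontinuity.

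### Theorem 2: (a) implies (b), (c) and (d)

Let $f\in\mathbb H(X,E)$. By (2), the continuous minorants of $f$ are the continuous selections of $L_f$. Michael's theorem gives
$$L_f(x)=\{g(x):g\in C(X,E),\ g\le f\}.$$
Any upper bound $h$ of these minorants therefore satisfies $L_f\subseteq L_h$. So $f$ is their supremum. Applying this also to $-f$ proves (b) and (d).

If $f\in\mathbb H_b(X,E)$, apply Michael's theorem instead to $x\mapsto\overline{L_f(x)\cap B}$, for all sufficiently large open balls $B$ centred at $0$. These maps are lsc with nonempty closed convex values. Thus every point of $L_f(x)$ is attained by a bounded continuous minorant, and (c) follows.

### Theorem 2: each of (b), (c), (d) implies (a)

Each condition implies that, for every $E$, every member of $\mathbb H_b(X,E)$ has a continuous majorant.

Let $\mathcal C$ be an open cover of $X$. We may assume it has no finite subcover. Let $\mathcal D$ be the family of open sets whose closures are covered by finitely many members of $\mathcal C$. This family is directed by inclusion and closed under finite intersections. It covers $X$ by regularity, and so it has no largest member. Consider the Banach lattice
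$$E=\{a\in\ell^\infty(\mathcal D):\ \lim_{V\in\mathcal D}a_V=0\}.$$
It contains the unit vectors $\delta_V$. For $W\in\mathcal D$, it also contains the indicator $b^W$ of $\{V:W\not\subseteq V\}$. Put
$$
L=\bigvee_{V\in\mathcal D}{\downarrow}\big(\delta_V1_{X\setminus\overline V}\big),\qquad
U(x)=\overline{\bigcup_{x\in W\in\mathcal D}{\uparrow}b^W}.
$$
Each $U(x)$ is a right end, because $b^{W\cap W'}\le b^W\wedge b^{W'}$. The map $U$ is lsc, because ${\uparrow}b^W\subseteq U(y)$ for all $y\in W$. If $x\in W\setminus\overline V$, then $\delta_V\le b^W$. Hence $L\le U$.

Choose an H-continuous $f\subseteq(L,U)$. Since $0\in L(x)$ and $\|b^W\|\le1$, we have $f\in\mathbb H_b(X,E)$. Let $g\ge f$ be continuous. Then
$$g(x)_V\ge1\quad\text{whenever }x\notin\overline V.$$
Given $a\in E$, choose $V$ with $|a_V|<1/2$. The preimage under $g$ of the open ball of radius $1/2$ about $a$ then lies in $\overline V$.

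By Stone's theorem that metric spaces are paracompact, the cover of $E$ by these balls has a locally finite open refinement. Its preimage is a locally finite open cover of $X$, each member of which is covered by finitely many members of $\mathcal C$. Intersecting each member with those finitely many sets gives a locally finite open refinement of $\mathcal C$. ∎

### Theorem 4

We first show that $L$ is admissible exactly when $L=\bigvee_{g\in A}{\downarrow}g$ for some nonempty $A\subseteq C(X,E)$. Each ${\downarrow}g$ is lsc for the pseudometric $\|g(x)-g(y)\|$. Conversely, let a lower function be lsc for a continuous pseudometric $\rho$. It takes equal values at points of $\rho$-distance zero, so it descends to the metric quotient. By Michael's theorem it is generated by its continuous selections.

The interval functions considered in the definition of $\mathbb H^*$ are therefore the functions $f_{A,B}$ whose ends are generated by nonempty sets $A\le B$ in $C(X,E)$.

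Call $(A,B)$ a *cut* if $A$ is the set of all lower bounds of $B$ and $B$ is the set of all upper bounds of $A$. Every pair $A\le B$ can be enlarged to a cut, and this shrinks $f_{A,B}$.

For a cut, $A$ is exactly the set of continuous selections of the left end of $f_{A,B}$, since any such selection lies below $B$. The dual statement holds for $B$. Hence, for two cuts, $f_{A',B'}\subseteq f_{A,B}$ forces $A\subseteq A'$ and $B\subseteq B'$, and so the cuts are equal.

It follows that $(A,B)\mapsto f_{A,B}$ is an order isomorphism from the cuts onto $\mathbb H^*(X,E)$. It sends the principal cut of $g$ to $g$. The cuts form MacNeille's construction of the Dedekind completion, which proves the theorem. ∎

## 4. Proof of Theorem 3

### Property (N)

For $e\in E_+$, let $D(e)$ be the set of $u\in E_+$ for which there is $\varepsilon>0$ such that
$$u\le(e-v)^+\quad\text{for all }v\in E_+\text{ with }\|v\|\le\varepsilon.\tag{3}$$
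This set contains $0$, is bounded above by $e$, and is closed under finite suprema.

**Lemma 6.** The following are equivalent:

- (i) $E$ has (N).
- (ii) $D(e)\ne\{0\}$ for every $e>0$.
- (iii) $e=\sup D(e)$ for every $e\ge0$.

*Proof.* We use the identity $(e-v)^+=e-e\wedge v$.

(iii)⇒(i). The set $e-D(e)$ is directed downward with infimum $0$. If $\|v_\alpha\|\to0$, each of its members dominates a tail of $(|v_\alpha|\wedge e)$.

(i)⇒(ii). Direct the pairs $(v,\varepsilon)$ with $v\ge0$ and $\|v\|<\varepsilon$ by decreasing $\varepsilon$. The net $(v,\varepsilon)\mapsto v$ is norm null, and every tail contains all sufficiently small positive vectors. By (N), there is $q$ with $e\not\le q$ such that $e\wedge v\le q$ for all sufficiently small $v\ge0$. Then $0<(e-q)^+\in D(e)$.

(ii)⇒(iii). Suppose $b$ is an upper bound of $D(e)$ with $e\not\le b$. Replacing $b$ by $b\wedge e$, write $e=b+2c$ with $b\ge0$ and $c>0$. Choose $0<u\in D(c)$, with constant $\varepsilon$ in (3). Note that $u\le c$.

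Let $v\ge0$ with $\|v\|\le\varepsilon$. Since $u\le(c-v)^+$, the vector $(v-c)^+$ is disjoint from $u$. Also
$$b+c=e-c\le(e-v)^++(v-c)^+.$$
Hence $(b+c)\wedge nu\le(e-v)^+$ for every $n$. So $(b+c)\wedge nu$ belongs to $D(e)$ and is at most $b$.

If $(n-1)u\le b$, then $nu\le b+c$, and therefore $nu\le b$. By induction $nu\le b$ for all $n$, which contradicts $u>0$. ∎

### Sufficiency in (a) and (b)

Assume (N), let $X$ be completely regular, and let $f\in\mathbb H_{cm}(X,E)$. We show that $f$ is the supremum of its continuous minorants. The statement about infima follows by symmetry. After subtracting a continuous minorant, we may assume $f\ge0$. Then each $L_f(y)$ is closed under $a\mapsto a^+$.

Let $h$ be an upper bound of the continuous minorants. Fix $x\in X$, a positive $e\in L_f(x)$, and $u\in D(e)$ with constant $\varepsilon$. For each $y$ in some neighbourhood $W$ of $x$, there is $a\in L_f(y)$ with $\|e-a\|\le\varepsilon$. Then
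$$u\le(e-|e-a|)^+\le a^+\in L_f(y).$$
Choose a continuous $\theta:X\to[0,1]$ with $\theta(x)=1$ that vanishes off $W$. Then $\theta u\le f$, so $\theta u\le h$, and thus $u\le U_h(x)$. Lemma 6 gives $e\le U_h(x)$. Hence $L_f\le U_h$, that is, $f\le h$.

For (b), suppose the unit ball lies between $-e_0$ and $e_0$. Then $|v|\le\|v\|e_0$ for all $v$, so (N) holds. Every $f\in\mathbb H_b(X,E)$ lies between two constants $\pm ne_0$. By the above it is the supremum of its continuous minorants $g$, and hence of the bounded minorants $g\vee(-ne_0)$.

### A test space

The next lemma adapts the classical argument that a continuous function on a product depends on countably many coordinates.

**Lemma 7.** For every nonempty set $I$ there are a Tychonoff space $Z$ and open sets $G_i\subseteq Z$, $i\in I$, with the following properties.

- (i) Every point has a neighbourhood meeting at most one $G_i$.
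- (ii) $\bigcap_{i\in I}\overline{g(G_i)}\neq\emptyset$ for every continuous map $g$ from $Z$ to a Banach space.

*Proof.* Put $J=I\times\omega_1$, $K=\{0,1\}^J$ and $Y=K\setminus\{0\}$. Regard $K$ as a group under addition modulo $2$, with unit vectors $\chi_j$. Let
$$Z=(Y\times\{0\})\cup\big(\{\chi_j:j\in J\}\times[0,1]\big)\subseteq K\times[0,1],$$
$$G_i=\{\chi_j:j\in\{i\}\times\omega_1\}\times(0,1].$$
Each $G_i$ is open, since $\{\chi_j\}\times(0,1]=\{(y,t)\in Z:y_j=1,\ t>0\}$. The open sets $\{(y,t)\in Z:y_j=1\}$ cover $Z$, and each meets only one $G_i$. This proves (i).

For (ii), write $\gamma(y)=g(y,0)$. For each $n$, choose a maximal disjoint family $\mathcal B_n$ of nonempty basic clopen subsets of $K$ that lie in $Y$ and on which $\gamma$ has oscillation at most $1/n$. Its union is dense in $K$. The family is countable, since its members have positive product measure. Let $J_0$ be the countable set of coordinates on which the members of $\bigcup_n\mathcal B_n$ depend.

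If $j\notin J_0$, translation by $\chi_j$ preserves each member of $\mathcal B_n$. So $\|\gamma(y)-\gamma(y+\chi_j)\|\le1/n$ on a dense subset of $K\setminus\{0,\chi_j\}$, and by continuity on all of it. Thus $\gamma(y)=\gamma(y+\chi_j)$ there. For distinct $j,k\notin J_0$ this gives
$$\gamma(\chi_j)=\gamma(\chi_j+\chi_k)=\gamma(\chi_k).$$
Each set $\{i\}\times\omega_1$ contains some $j\notin J_0$, and $(\chi_j,0)\in\overline{G_i}$. The common value therefore lies in every $\overline{g(G_i)}$. ∎

Apply the lemma with $I=\{v\in E_+:\|v\|\le1\}$. Define $\psi,\phi:Z\to E$ by setting $\psi=v$ on $G_v$ and $\phi=v$ on $\overline{G_v}$, each function being $0$ elsewhere. Then $0\le\psi\le\phi$ and $\|\phi(z)\|\le1$. By (i), each $z\in Z$ has a neighbourhood on which
$$\psi\ge\psi(z)\quad\text{and}\quad\phi\le\phi(z).\tag{4}$$

### Necessity in (b)

By (1) and (4), $[\psi,\phi]$ is S-continuous. An H-continuous $f\subseteq[\psi,\phi]$ belongs to $\mathbb H_b(Z,E)$, so by hypothesis it has a continuous majorant $g$. Then $g\ge v$ on $G_v$. Any point of $\bigcap_v\overline{g(G_v)}$ dominates all $v\in I$. Hence the unit ball is order bounded.

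### Necessity in (a)

Suppose (N) fails. By Lemma 6 and scaling, there is $e>0$ with $\|e\|=1$ and $D(e)=\{0\}$. Let $X=Z^{\mathbb N}$ and $\varepsilon_n=2^{-n-1}$ for $n\ge1$. Define
$$
p(x)=\Big(e-\sum_n\varepsilon_n\phi(x_n)\Big)^+,\qquad
q(x)=\Big(e-\sum_n\varepsilon_n\psi(x_n)\Big)^+.
$$
Then $0\le p\le q\le e$, and $\|p(x)\|\ge1/2$ for all $x$.

Apply (4) in the first $m$ coordinates and use $(s^+-t^+)^+\le(s-t)^+$. This bounds both norms in (1) by $\sum_{n>m}\varepsilon_n$ for $y$ near $x$. So $[p,q]$ is S-continuous. Choose an H-continuous $f\subseteq[p,q]$. Then $0\le f\le e$, so $f\in\mathbb H_{cm}(X,E)$. Also $f\ne0$, since $p(x)\in L_f(x)$.

Let $g\le f$ be continuous. Then $g\le q$. Fix $x\in X$, and let $x[n,z]$ denote $x$ with its $n$th coordinate replaced by $z$. Lemma 7 provides
$$c_n\in\bigcap_{v\in I}\overline{\{g(x[n,z]):z\in G_v\}}.$$
For $z\in G_v$ we have $g(x[n,z])\le(e-\varepsilon_nv)^+$. Hence $c_n^+\le(e-\varepsilon_nv)^+$ for all $v\in I$. This means $c_n^+\in D(e)$, so $c_n\le0$.

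Every neighbourhood of $x$ contains all the points $x[n,z]$, $z\in Z$, once $n$ is large. Therefore $c_n\to g(x)$, and $g(x)\le0$.

Thus every continuous minorant of $f$ is at most $0$, whereas $f>0$. So $f$ is not a supremum of continuous functions. This completes the proof of Theorem 3. ∎

### The examples

Recall that $E$ is *atomic* if every $e>0$ dominates an atom $w$. The band projection $P$ onto $\mathbb Rw$ is contractive. For $v\ge0$ with $\|v\|\le\|w\|/2$, we get $(e-v)^+\ge(Pe-Pv)^+\ge w/2$. So atomic lattices have (N).

For the converse we use that the norm is order continuous exactly when order bounded disjoint sequences are norm null, and that $E$ is then Dedekind complete [9, Theorem 2.4.2]. We also need the following standard fact.

**Lemma 8.** Suppose the norm is order continuous and $e>0$ dominates no atom. For each $\varepsilon>0$, $e$ is a finite sum of disjoint positive vectors of norm at most $\varepsilon$.

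*Proof.* Every nonzero component of $e$ splits into two nonzero disjoint components. It therefore dominates an infinite disjoint sequence of nonzero components, and this sequence is norm null. So a maximal disjoint family of nonzero components of norm at most $\varepsilon$ has supremum $e$. By order continuity, finitely many of them leave a remainder of norm at most $\varepsilon$. ∎

For such a decomposition $e=\sum_i e_i$ we have $\bigwedge_i(e-e_i)=0$. Hence $D(e)=\{0\}$, and (N) fails.

## 5. Proof of Theorem 5

When the norm is order continuous, write $f=[\underline f,\overline f]$ and $w=\overline f-\underline f\ge0$. By (1), $\|(w(y)-w(x))^+\|\to0$ as $y\to x$. Consequently $\|w(\cdot)\|$ is upper semicontinuous, and $\{x:w(x)\ge a\}$ is closed for every $a\in E$.

**Case 1: $E$ is atomic and order continuous.** By the Baire property, it suffices to show that each open set $\{\|w\|<\varepsilon\}$ is dense. Suppose instead that $\|w\|\ge\varepsilon$ on an open neighbourhood $V$ of some $x$.

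Choose a band projection $P$ onto the span of finitely many disjoint normalized atoms $u_1,\dots,u_n$ with $\|w(x)-Pw(x)\|<\varepsilon/4$. After shrinking $V$, we have $\|w-Pw\|<\varepsilon/2$ on $V$, so $\|Pw\|\ge\varepsilon/2$ there.

With $\delta=\varepsilon/(2n)$, the finitely many closed sets $\{w\ge\delta u_j\}$ cover $V$. One of them has nonempty interior $W$. The lower function ${\downarrow}(\delta u_j1_W)$ then contradicts the thinness of $f$.

**Case 2: the norm is not order continuous.** Choose an order bounded disjoint sequence $u_n\ge0$ with $\|u_n\|\ge1$. On $X=\{0,1\}^{\mathbb N}$ put $g_n(x)=x_nu_n$, and let $f=\sup_n g_n$ in $\mathbb H(X,E)$. Since $g_m\wedge(u_n-g_n)=0$ for all $m$, the infinite distributive law in vector lattices gives $f\wedge(u_n-g_n)=0$.

Suppose $f(x)$ is a point. Michael's theorem gives continuous $g\le f\le h$ with $g(x)=h(x)$. Let $y^n$ and $z^n$ be $x$ with its $n$th coordinate set to $1$ and $0$ respectively. Then $h(y^n)\ge u_n$ and $g(z^n)\wedge u_n\le0$. Hence
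$$u_n\le h(y^n)\wedge u_n-g(z^n)\wedge u_n\le|h(y^n)-g(z^n)|.$$
The right side tends to $0$ in norm, a contradiction.

**Case 3: $E$ is order continuous and not atomic.** Choose $e>0$ of norm $1$ that dominates no atom. By Lemma 8, for each $n\ge1$ write $e=\sum_{i\le k_n}e_{n,i}$ with disjoint positive terms of norm at most $2^{-n-2}$.

Fix a point $o$ of the Cantor set $T$. For each $n$, partition $T\setminus\{o\}$ into open sets $G_{n,i,\sigma}$, where $i\le k_n$ and $\sigma\in\{0,1\}$, each having $o$ in its closure. Put $s_n=e_{n,i}$ on $G_{n,i,0}\cup G_{n,i,1}$.

We work on the Cantor set $X=T^{\mathbb N}$. If $x_1,\dots,x_{n-1}\ne o$, put
$$r_n(x)=e-\bigvee_{k<n}s_k(x_k),$$
with $r_1=e$. Then $\|e-r_n(x)\|\le1/4$. If in addition $x_n\in G_{n,i,\sigma}$, put $a_{n,\sigma}(x)=r_n(x)\wedge e_{n,i}$. In all other cases put $a_{n,\sigma}(x)=0$.

Each $a_{n,\sigma}$ is nonnegative, locally constant on an open set, and zero off that set. So ${\downarrow}a_{n,0}$ is a lower function and ${\uparrow}(e-a_{n,1})$ is an upper function. At each point the vectors $a_{n,\sigma}(x)$ are pairwise disjoint and at most $e$. Hence $a_{n,0}\le e-a_{m,1}$ for all $m,n$. By Section 2 there is an H-continuous $f$ with
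$$a_{n,0}\le\underline f\le\overline f\le e-a_{n,1}\qquad\text{for all }n.$$

Suppose some coordinate of $x$ equals $o$, and let $n$ be the first such index. Approach $x$ by moving its $n$th coordinate within $G_{n,i,0}$. By (1), $\overline f(x)\ge r_n(x)\wedge e_{n,i}$. Taking the supremum over $i$ gives $\overline f(x)\ge r_n(x)$. Using $G_{n,i,1}$ in the same way gives $\underline f(x)\le e-r_n(x)$. Therefore
$$e\le w(x)+2(e-r_n(x)),$$
and $\|w(x)\|\ge1/2$. Such points $x$ are dense and $\|w\|$ is upper semicontinuous, so $\|w\|\ge1/2$ everywhere. ∎

## References

1. R. Anguelov, *Dedekind order completion of C(X) by Hausdorff continuous functions*, Quaest. Math. 27 (2004); arXiv:math/0407272.
2. R. Anguelov, S. Markov, B. Sendov, *The set of Hausdorff continuous functions: the largest linear space of interval functions*, Reliab. Comput. 12 (2006).
3. G. Bezhanishvili, P. J. Morandi, B. Olberding, *A functorial approach to Dedekind completions and the representation of vector lattices and ℓ-algebras by normal functions*, Theory Appl. Categ. 31 (2016), 1095–1133.
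4. J. M. Borwein, M. Théra, *Sandwich theorems for semicontinuous operators*, Canad. Math. Bull. 35 (1992).
5. N. Dăneţ, *The Dedekind completion of C(X): an interval-valued functions approach*, Quaest. Math. 34 (2011).
6. R. P. Dilworth, *The normal completion of the lattice of continuous functions*, Trans. Amer. Math. Soc. 68 (1950), 427–438.
7. V. Gutev, H. Ohta, K. Yamazaki, *Selections and sandwich-like properties via semi-continuous Banach-valued functions*, J. Math. Soc. Japan 55 (2003), 499–521.
8. J. E. Mack, D. G. Johnson, *The Dedekind completion of C(X)*, Pacific J. Math. 20 (1967), 231–243.
9. P. Meyer-Nieberg, *Banach Lattices*, Springer, 1991.
10. E. Michael, *Continuous selections I*, Ann. of Math. 63 (1956), 361–382.
11. H. Ohta, *An insertion theorem characterizing paracompactness*, Topology Proc. 30 (2006).
12. J. H. van der Walt, *Vector-valued interval functions and the Dedekind completion of C(X,E)*, Positivity 21 (2017).
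13. K. Yamazaki, *Insertion theorems for maps to Banach lattices*, Topology Appl. 157 (2010).
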